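\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divg}{div}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\def\O{\Omega}
\def\p{\partial}
\def\R{\mathbb R}
\def\B{\mathbf B}
\def\D{\mathbf D}
\def\E{\mathbf E}
\def\F{\mathbf F}
\def\G{\mathbf G}
\def\H{\mathbf H}
\def\J{\mathbf J}
\def\f{\mathbf f}
\def\g{\mathbf g}
\def\n{\mathbf n}
\def\u{\mathbf u}
\def\bv{\mathbf v}
\def\0{\mathbf 0}

\begin{document}

\title[Steady Hall-MHD by contraction]
{A short proof of existence, regularity and uniqueness for the steady Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeng and Zhang proved that, for small external forces, the steady Hall-MHD system in a bounded domain has a weak solution whose magnetic field is H\"older continuous. We prove this theorem by a single contraction argument, in which the only elliptic estimates are those for the scalar Laplacian. We also reprove their regularity and uniqueness theorems, and extend the latter to all weak solutions satisfying the energy inequality.
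\end{abstract}

\maketitle

\section{Introduction}

\subsection{The steady Hall-MHD system}\

A viscous, resistive, incompressible plasma subject to the Hall effect is modelled by the Hall-MHD system
\begin{equation*}
\begin{cases}
\u_t-\Delta \u+(\u\cdot\nabla)\u+\nabla p-\curl\B\times\B=\f,\\
\B_t+\curl(\curl\B+\mu\curl\B\times\B-\u\times\B)=\curl\g,\\
\divg \u=\divg\B=0.
\end{cases}
\end{equation*}
The unknowns are the velocity $\u$, the pressure $p$ and the magnetic field $\B$, while $\f$ and $\g$ are prescribed. The system differs from classical MHD by the \emph{Hall term} $\mu\curl(\curl\B\times\B)$, which has the same order as the magnetic diffusion. We refer to \cite{ADFL,CDL} for its derivation and for the Cauchy problem.

Our subject is the steady problem with $\mu=1$ in a bounded domain $\O\subset\R^3$ with outer unit normal $\nu$:
\begin{equation}\label{Hall-MHD}
\begin{cases}
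-\Delta \u+(\u\cdot\nabla)\u+\nabla p-\curl\B\times\B=\f &\text{in } \O,\\
\curl(\curl\B+\curl\B\times\B-\u\times\B)=\curl\g & \text{in } \O,\\
\divg \u=\divg\B=0 &\text{in } \O,\\
\u=\0,\quad\B\times\nu=\0 & \text{on }\p\O.
\end{cases}
\end{equation}
Partial regularity for the steady equations is due to Chae and Wolf \cite{CW}. Zeng \cite{Zeng} constructed $H^1$ solutions of \eqref{Hall-MHD}, as well as $H^2$ solutions for small forces in $L^2\times H^1$. Zeng and Zhang \cite{ZZ} then showed that small forces in $H^{-1}\times L^q$, $q>3$, already produce a solution with H\"older continuous magnetic field.

The difference between their proof and ours can be seen on the Hall equations
\begin{equation}\label{Hall}
\curl(\curl\B+\curl\B\times\B)=\curl\g,\qquad \divg\B=0,\qquad \B\times\nu|_{\p\O}=\0 .
\end{equation}
In \cite{ZZ} the Hall term stays in the principal part, with the undifferentiated factor $\B$ frozen. This calls for a $W^{1,q}$ theory of Maxwell systems with variable coefficients, which is derived from a conormal problem and a div-curl system. One must then show that the solution depends continuously and compactly on the frozen field, in order to apply Schauder's theorem.

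However, the field to be constructed is small, and if $r>3$ then
\[
\|\curl\B\times\B\|_{L^r}\le C\|\B\|_{W^{1,r}}^2 .
\]
So the whole Hall term can be moved to the right-hand side. With $P$ the Helmholtz projection, \eqref{Hall} becomes
\[
\B=\curl^{-1}P(\g-\curl\B\times\B),
\]
and this is solved by contraction in a small ball of $W^{1,r}$. The terms of \eqref{Hall-MHD} that contain $\u$ are quadratic too, and are treated in the same way. The argument involves no variable coefficients, no coupled linearized system and no compactness.

Picard iteration for a quadratic equation is a standard device. For the steady Hall-MHD system in the whole space, small-data well-posedness was obtained by Tan, Tsurumi and Zhang \cite{TTZ} in Besov spaces, and by Ferreira and da Silva \cite{FS}, through such an iteration, in Besov--Morrey spaces. The work closest to ours in method is that of Monniaux \cite{Mon}. She solves the time-dependent Hall equation in a smooth bounded domain, with a different boundary condition, using a Hodge projection, maximal regularity and an $L^r\times L^\infty$ product estimate. The point of the present paper is that the same kind of scheme yields the full existence theorem of \cite{ZZ} from the scalar Laplace equation alone.

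\subsection{Main results}\

Our standing hypotheses are those of \cite{ZZ}. The domain $\O\subset\R^3$ is bounded and simply connected, $\p\O$ is connected and of class $C^{1,1}$, and $(\f,\g)\in H^{-1}(\O,\R^3)\times L^q(\O,\R^3)$ with $q>3$. We put
\[
r=\min\{q,6\}
\]
and, for $2\le s<\infty$,
\begin{align*}
V&=\{\u\in H^1_0(\O,\R^3):\divg\u=0\},\\
W_s&=\{\B\in W^{1,s}(\O,\R^3):\divg\B=0,\ \B\times\nu=\0\text{ on }\p\O\}.
\end{align*}
A \emph{weak solution} of \eqref{Hall-MHD} is a pair $(\u,\B)\in V\times W_2$ such that, for all $(\bv,\D)\in V\times W_3$,
\begin{align}
\int_\O\big[\nabla\u:\nabla\bv+(\u\cdot\nabla)\u\cdot\bv-(\curl\B\times\B)\cdot\bv\big]\,dx&=\langle\f,\bv\rangle,\label{weak-u}\\
\int_\O(\curl\B+\curl\B\times\B-\u\times\B-\g)\cdot\curl\D\,dx&=0.\label{weak-B}
\end{align}
The nonlinear terms in \eqref{weak-u} lie in $L^{3/2}\subset H^{-1}$. By de Rham's theorem there is therefore a pressure $p\in L^2(\O)$, unique up to a constant, for which the first equation of \eqref{Hall-MHD} holds in distributions. We call the triple $(\u,p,\B)$ a weak solution as well.

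The main result is the existence theorem.

\begin{Thm}\label{existence}
Given $\kappa>0$, there is $\eta=\eta(\O,q,\kappa)>0$ with the following property. Whenever $\|\f\|_{H^{-1}}+\|\g\|_{L^q}\le\eta$, problem \eqref{Hall-MHD} has a weak solution $(\u,p,\B)\in V\times L^2(\O)\times W_r$ with
\[
\|\u\|_{H^1}+\|\B\|_{W^{1,r}}\le C(\O,q)\big(\|\f\|_{H^{-1}}+\|\g\|_{L^q}\big)\le\kappa .
\]
In particular $\B\in C^{0,1-3/r}(\overline\O,\R^3)$.
\end{Thm}

The regularity theorem needs no smallness.

\begin{Thm}\label{regularity}
Let $(\u,p,\B)$ be a weak solution of \eqref{Hall-MHD} with $\B$ bounded. Then $\B\in W_r\subset C^{0,1-3/r}(\overline\O,\R^3)$. If in addition $\p\O$ is $C^{2,1}$, $\f\in L^2(\O,\R^3)$ and $\g\in H^1(\O,\R^3)$, then $\u,\B\in H^2(\O,\R^3)$.
\end{Thm}

For uniqueness we consider the energy inequality
\begin{equation}\label{energy}
\int_\O\big(|\nabla\u|^2+|\curl\B|^2\big)\,dx\le\langle\f,\u\rangle+\int_\O\g\cdot\curl\B\,dx .
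\end{equation}

\begin{Thm}\label{uniqueness}
There is $\epsilon=\epsilon(\O,q)>0$ such that, if $\|\f\|_{H^{-1}}+\|\g\|_{L^q}\le\epsilon$, then \eqref{Hall-MHD} has exactly one weak solution with $\B$ bounded, the pressure being taken modulo constants. It is also the only weak solution satisfying \eqref{energy}.
\end{Thm}

\begin{Rem}
These are Theorems 1.1, 1.2 and 1.4 of \cite{ZZ}, with two additions: the bound in Theorem \ref{existence} is stated in linear form, and uniqueness is extended to the class \eqref{energy}. For Theorem \ref{regularity} we keep the reduction to a scalar equation used in \cite{ZZ}; see \cite{Yin,Alb} for that idea in linear Maxwell systems. A Caccioppoli inequality and the Biot--Savart formula then replace the Campanato estimates. Difference quotients replace the auxiliary nondivergence problem and its maximum principle.
\end{Rem}

Section 2 fixes notation and states the classical linear results that we quote. Sections 3, 4 and 5 contain the proofs of Theorems \ref{existence}, \ref{regularity} and \ref{uniqueness}, respectively.

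\section{Preliminaries}

Norms are taken over $\O$, and from now on we omit the target space of vector fields. For $2\le s<\infty$ let
\[
L^s_\sigma=\Big\{\J\in L^s(\O):\int_\O\J\cdot\nabla\zeta\,dx=0\ \text{ for all }\zeta\in H^1(\O)\Big\}.
\]
Let $P$ be the orthogonal projection of $L^2(\O)$ onto $L^2_\sigma$. Its kernel is $\nabla H^1(\O)$. We write $\Gamma(x)=1/(4\pi|x|)$.

For $z=(\u,\B)$, $\tilde z=(\tilde\u,\tilde\B)$ and $y=(\bv,\D)$ set
\begin{gather*}
a(z,y)=\int_\O(\nabla\u:\nabla\bv+\curl\B\cdot\curl\D)\,dx,\qquad
\langle(\f,\g),y\rangle=\langle\f,\bv\rangle+\int_\O\g\cdot\curl\D\,dx,\\
N(\tilde z,z)=\big(\curl\B\times\tilde\B-(\tilde\u\cdot\nabla)\u,\ \ (\u-\curl\B)\times\tilde\B\big).
\end{gather*}
With $\Phi=(\f,\g)$, the identities \eqref{weak-u} and \eqref{weak-B} read
\begin{equation}\label{weak}
a(z,y)=\langle\Phi+N(z,z),y\rangle\qquad\text{for all }y\in V\times W_3 .
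\end{equation}

The existence proof rests on three facts about the Laplacian: the Calder\'on--Zygmund estimate \cite[Theorem 9.9]{GT}, the $L^s$ theory of the Dirichlet problem \cite[Theorem 9.15]{GT}, and that of the weak Neumann problem \cite{SS}.

\begin{Lem}\label{Laplace}
Let $2\le s<\infty$.
\begin{itemize}
\item[(i)] If $h\in L^s(\R^3)$ has compact support, then $\Gamma*h\in W^{2,s}_{\rm loc}(\R^3)$ and $-\Delta(\Gamma*h)=h$.
\item[(ii)] If $h\in L^s(\O)$ and $\psi\in W^{2,s}(\O)$, then the $H^1$ solution of $\Delta\chi=h$ in $\O$, $\chi=\psi$ on $\p\O$, belongs to $W^{2,s}(\O)$.
\item[(iii)] $P$ is bounded on $L^s(\O)$.
\end{itemize}
\end{Lem}

The next lemma is used only for Theorem \ref{regularity}. Part (i) is the De Giorgi--Nash theorem up to the boundary \cite[Proposition 3.6]{Nit}, together with the $W^{1,s}$ estimate \cite[Theorem 3.16]{Tro}, \cite{AQ}. Part (ii) is Kellogg's theorem \cite[Theorem 8.34]{GT}, and part (iii) is Cattabriga's \cite[Theorem IV.6.1]{Galdi}.

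\begin{Lem}\label{classical}\
\begin{itemize}
\item[(i)] Let $M$ be a bounded measurable matrix field, not necessarily symmetric, with $M\xi\cdot\xi\ge\lambda|\xi|^2$ for some $\lambda>0$. Let $\F\in L^s(\O)$, $3<s<\infty$, and let $\varphi\in H^1(\O)$ satisfy
\begin{equation}\label{conormal}
\int_\O(M\nabla\varphi+\F)\cdot\nabla\zeta\,dx=0\qquad\text{for all }\zeta\in H^1(\O).
\end{equation}
Then $\varphi$ is H\"older continuous on $\overline\O$. If $M$ is H\"older continuous on $\overline\O$, then $\varphi\in W^{1,s}(\O)$.
\item[(ii)] A harmonic function in $H^1(\O)$ with trace in $C^{1,\beta}(\p\O)$, $0<\beta<1$, belongs to $C^{1,\beta}(\overline\O)$.
\item[(iii)] If $\p\O$ is $C^2$ and $\u\in V$ is a weak solution of the Stokes system with force in $L^s(\O)$, $3/2\le s\le2$, then $\u\in W^{2,s}(\O)$.
\end{itemize}
\end{Lem}

\section{Existence for the steady Hall-MHD system}

We first invert the curl. The result is known \cite{ABDG,AS}, but it follows quickly from Lemma \ref{Laplace}, so we include a proof. The construction is the classical one, a Biot--Savart field corrected by a harmonic gradient; compare \cite{CDG}.

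\begin{Lem}\label{curl}
For $2\le s<\infty$, the map $\curl:W_s\to L^s_\sigma$ is an isomorphism.
\end{Lem}

\begin{proof}
If $\B\in W_s$, then $\curl\B\in L^s_\sigma$ by integration by parts, since $\B\times\nu=\0$. If moreover $\curl\B=\0$, then $\B$ is the gradient of a harmonic function, because $\O$ is simply connected. That function is constant on the connected surface $\p\O$, so $\B=\0$. By the open mapping theorem it remains to prove surjectivity.

Let $\J\in L^s_\sigma$. Its extension by zero is divergence free in $\R^3$. By Lemma \ref{Laplace}(i),
\[
\H=\curl(\Gamma*\J)\in W^{1,s}_{\rm loc}(\R^3),\qquad \divg\H=0,\qquad\curl\H=\J .
\]
Let $\gamma$ be a closed piecewise smooth curve in $U=\R^3\setminus\overline\O$. The field $\H_\gamma=\curl\oint_\gamma\Gamma(\cdot-x)\,d\mathbf x$ is smooth and curl free away from $\gamma$, hence is a gradient in $\O$. By Fubini's theorem,
\[
\oint_\gamma\H\cdot d\mathbf x=\int_\O\J\cdot\H_\gamma\,dx=0 .
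\]
Thus $\H=\nabla\psi$ in $U$, and we may extend $\psi$ to a function in $W^{2,s}_{\rm loc}(\R^3)$. By Lemma \ref{Laplace}(ii) there is a harmonic $\chi\in W^{2,s}(\O)$ equal to $\psi$ on $\p\O$. Then
\begin{equation}\label{BS}
\B=\H-\nabla\chi\in W^{1,s}(\O)
\end{equation}
satisfies $\divg\B=0$ and $\curl\B=\J$ in $\O$, and $\B\times\nu=\nabla(\psi-\chi)\times\nu=\0$ on $\p\O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $X=V\times W_r$ and $Y=H^{-1}(\O)\times L^r(\O)$, each with the sum norm.

{\it Step 1. The linear problem.} For $\Psi=(\f',\g')\in Y$ define $S\Psi=(\u,\B)$ as follows. The field $\u\in V$ is given by the Riesz theorem through $\int_\O\nabla\u:\nabla\bv\,dx=\langle\f',\bv\rangle$ for all $\bv\in V$, and $\B=\curl^{-1}P\g'$. By Lemmas \ref{Laplace}(iii) and \ref{curl}, $S:Y\to X$ is linear and bounded. Since $\g'-P\g'$ is orthogonal to $\curl W_3\subset L^2_\sigma$, we have $a(S\Psi,y)=\langle\Psi,y\rangle$ for all $y\in V\times W_3$.

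{\it Step 2. The nonlinear terms.} As $3<r\le6$, we have $W^{1,r}\subset L^\infty$ and $H^1\subset L^6\subset L^r$. For $z,\tilde z\in X$, H\"older's inequality gives
\begin{align*}
\|\curl\B\times\tilde\B-(\tilde\u\cdot\nabla)\u\|_{L^{3/2}}&\le\|\curl\B\|_{L^2}\|\tilde\B\|_{L^6}+\|\tilde\u\|_{L^6}\|\nabla\u\|_{L^2},\\
\|(\u-\curl\B)\times\tilde\B\|_{L^r}&\le\big(\|\u\|_{L^r}+\|\curl\B\|_{L^r}\big)\|\tilde\B\|_{L^\infty}.
\end{align*}
Since $L^{3/2}\subset H^{-1}$, the bilinear map $N:X\times X\to Y$ is bounded. Put $\delta=\|\f\|_{H^{-1}}+\|\g\|_{L^q}$. Then for some $C_0=C_0(\O,q)$,
\[
\|S\Phi\|_X\le C_0\delta,\qquad \|SN(\tilde z,z)\|_X\le C_0\|\tilde z\|_X\|z\|_X .
\]

{\it Step 3. Contraction.} Set
\[
\eta=\min\Big\{\frac{\kappa}{2C_0},\frac1{8C_0^2}\Big\},\qquad R=2C_0\delta,\qquad Tz=S\big(\Phi+N(z,z)\big).
\]
If $\delta\le\eta$, then $R\le\kappa$ and $C_0R\le1/4$. For $z,\tilde z$ in the closed ball of radius $R$ in $X$,
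\begin{gather*}
\|Tz\|_X\le R/2+C_0R^2\le R,\\
\|Tz-T\tilde z\|_X=\|SN(z-\tilde z,z)+SN(\tilde z,z-\tilde z)\|_X\le2C_0R\|z-\tilde z\|_X\le\tfrac12\|z-\tilde z\|_X .
\end{gather*}
Hence $T$ has a fixed point $z=(\u,\B)$ with $\|z\|_X\le 2C_0\delta\le\kappa$. By Step 1 it satisfies \eqref{weak}, so it is a weak solution. Morrey's embedding gives $\B\in C^{0,1-3/r}(\overline\O)$.
\end{proof}

\section{Regularity for the steady Hall-MHD system}

Two further properties of $\curl^{-1}$ are required. Results of this type appear in \cite{Yin,Alb} and \cite{ABDG}, respectively. We derive both from the scalar Dirichlet problem. Write $\O_\rho(x)=\{x'\in\O:|x'-x|<\rho\}$.

\begin{Lem}\label{curl-reg}
Let $\B\in W_2$ and $\J=\curl\B$.
\begin{itemize}
\item[(i)] If $0<\beta<1$ and $\|\J\|_{L^1(\O_\rho(x))}\le C\rho^{2+\beta}$ for all $x\in\R^3$ and $0<\rho\le1$, then $\B\in C^{0,\beta}(\overline\O)$.
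\item[(ii)] If $\p\O$ is $C^{2,1}$ and $\J\in H^1(\O)$, then $\B\in H^2(\O)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) By Lemma \ref{curl}, $\B$ is given by \eqref{BS}, where $\H(x)=\int_\O\nabla\Gamma(x-\xi)\times\J(\xi)\,d\xi$. The hypothesis extends to $\rho>1$ because $\J\in L^1$. Summation over dyadic shells gives
\[
\int_{\O_\rho(x)}\frac{|\J(\xi)|}{|x-\xi|^2}\,d\xi\le C\rho^\beta,\qquad
\int_{\O\setminus\O_\rho(x)}\frac{|\J(\xi)|}{|x-\xi|^3}\,d\xi\le C\rho^{\beta-1}.
\]
Let $d=|x-x'|>0$. We use the first bound at $x$ and at $x'$ on the set $\O_{2d}(x)\subset\O_{3d}(x')$. Outside this set $|\nabla\Gamma(x-\xi)-\nabla\Gamma(x'-\xi)|\le Cd|x-\xi|^{-3}$, and we use the second. The result is $|\H(x)-\H(x')|\le Cd^\beta$ on $\R^3$. Since $\nabla\psi=\H$ outside $\overline\O$, the trace of $\psi$ lies in $C^{1,\beta}(\p\O)$. Lemma \ref{classical}(ii) gives $\chi\in C^{1,\beta}(\overline\O)$, and (i) follows.

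(ii) We have $\Delta\B=-\curl\J\in L^2(\O)$, so $\B\in H^2_{\rm loc}(\O)$. Extend $\nu$ to a field $\n\in C^{1,1}(\overline\O)$ of unit length near $\p\O$. Then $\B\times\n\in H^1_0(\O)$ has its Laplacian in $L^2(\O)$, so $\B\times\n\in H^2(\O)$ by Lemma \ref{Laplace}(ii). In a collar of $\p\O$,
\[
\B=m\n+\n\times(\B\times\n),\qquad m=\B\cdot\n\in H^1,
\]
and the last summand is in $H^2$. Hence $\curl(m\n)$ and $\divg(m\n)$ are in $H^1$ there. As $\nabla\n$ is Lipschitz, so are $\nabla m\times\n$ and $\nabla m\cdot\n$. Thus $m$, and with it $\B$, is $H^2$ in the collar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
{\it Step 1. The scalar potential.} Put $\J=\curl\B$ and $\G=\g+\u\times\B\in L^r(\O)$. Since $\B$ is bounded, $\E=\J+\J\times\B-\G$ lies in $L^2(\O)$. By \eqref{weak-B} it is orthogonal to $\curl W_3=L^3_\sigma=P(L^3)$. Thus $P\E$ is orthogonal to $L^3$, so $P\E=\0$. This means that
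\begin{equation}\label{Ohm}
\J+\J\times\B-\G=\nabla\varphi\qquad\text{for some }\varphi\in H^1(\O).
\end{equation}
If $\xi'=\xi+\xi\times\B$, then $\xi\cdot\xi'=|\xi|^2$ and $|\xi|^2\le|\xi'|^2\le(1+|\B|^2)|\xi|^2$. So the linear map $\xi\mapsto\xi'$ has an inverse $M$, which is a smooth function of $\B$ and satisfies
\[
|M\xi'|\le|\xi'|,\qquad M\xi'\cdot\xi'\ge\frac{|\xi'|^2}{1+\|\B\|_{L^\infty}^2}.
\]
Because $\J=M(\nabla\varphi+\G)$ belongs to $L^2_\sigma$, the function $\varphi$ solves \eqref{conormal} with $\F=M\G\in L^r$. By Lemma \ref{classical}(i), $\varphi\in C^{0,\beta}(\overline\O)$ for some $\beta\in(0,1-3/r]$.

{\it Step 2. H\"older continuity.} Let $\rho\le1$ and suppose that $\O_\rho(x)$ is not empty. Let $c$ be a value of $\varphi$ on this set. Choose a cutoff $0\le\theta\le1$ supported in the ball of radius $2\rho$ about $x$, equal to $1$ on the ball of radius $\rho$, with $|\nabla\theta|\le C/\rho$. By \eqref{Ohm}, $\J\cdot\nabla\varphi=|\J|^2-\J\cdot\G$. The identity $\int_\O\J\cdot\nabla(\theta^2(\varphi-c))\,dx=0$ therefore yields
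\[
\|\theta\J\|_{L^2}\le\|\theta\G\|_{L^2}+2\|(\varphi-c)\nabla\theta\|_{L^2}\le C\big(\rho^{3/2-3/r}+\rho^{1/2+\beta}\big)\le C\rho^{1/2+\beta}.
\]
Hence $\|\J\|_{L^1(\O_\rho(x))}\le C\rho^{2+\beta}$, and $\B\in C^{0,\beta}(\overline\O)$ by Lemma \ref{curl-reg}(i). Now $M$ is H\"older continuous, so $\varphi\in W^{1,r}(\O)$ by Lemma \ref{classical}(i). Thus $\J\in L^r_\sigma$, and Lemma \ref{curl}, used with $s=r$ and $s=2$, shows that $\B\in W_r$.

{\it Step 3. Second derivatives.} Assume the additional hypotheses. Since $\g\in H^1\subset L^6$, the previous steps apply with $r=6$. So $\B$, $M$ and $\varphi$ belong to $W^{1,6}(\O)$.

The velocity solves the Stokes system with force $\f+\J\times\B-(\u\cdot\nabla)\u\in L^{3/2}$. By Lemma \ref{classical}(iii), $\u\in W^{2,3/2}\subset W^{1,3}$. The force is then in $L^2$, and so $\u\in H^2(\O)$.

Multiplication by a $W^{1,6}$ function preserves $H^1$, so $\G$ and $\F=M\G$ are in $H^1(\O)$. We show by Nirenberg's method that $\varphi\in H^2(\O)$. Flattening a piece of $\p\O$ preserves the form of \eqref{conormal}, the ellipticity, and the classes of $M$, $\F$ and $\varphi$. We may thus work in a half ball with flat side $\{x_3=0\}$. Let $D^h$ be the difference quotient in the direction $e_k$, $k\in\{1,2\}$, and let $w=D^h\varphi$. For $\zeta\in H^1$ vanishing near the curved side and for small $h$,
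\[
\int\big[M(x+he_k)\nabla w+(D^hM)\nabla\varphi+D^h\F\big]\cdot\nabla\zeta\,dx=0 .
\]
Here $w$, $(D^hM)\nabla\varphi$ and $D^h\F$ are bounded in $L^2$ uniformly in $h$. Taking $\zeta=\theta^2w$ with a fixed cutoff $\theta$, we get a uniform bound for $\|\theta\nabla w\|_{L^2}$. Hence $\p_1\varphi$ and $\p_2\varphi$ are in $H^1$ on a smaller half ball.

There the field $\mathbf Q=M\nabla\varphi+\F$ has $\p_1\mathbf Q,\p_2\mathbf Q\in L^2$. It is divergence free, so $Q_3\in H^1$. Since $M_{33}\ge\lambda$,
\[
\p_3\varphi=M_{33}^{-1}\big(Q_3-F_3-M_{31}\p_1\varphi-M_{32}\p_2\varphi\big)\in H^1 .
\]
In the interior, difference quotients may be taken in all three directions. Therefore $\varphi\in H^2(\O)$ and $\J=M\nabla\varphi+\F\in H^1(\O)$. Lemma \ref{curl-reg}(ii) gives $\B\in H^2(\O)$.
\end{proof}

\section{Uniqueness for small external forces}

We use the classical weak-strong comparison from Navier--Stokes theory; see \cite{CDL} for a version for the time-dependent Hall-MHD system. The cancellations are the ones exploited in \cite{ZZ}.

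\begin{proof}[Proof of Theorem \ref{uniqueness}]
Let $Z=V\times W_2$. By Poincar\'e's inequality and Lemma \ref{curl}, $\|z\|_a=a(z,z)^{1/2}$ is equivalent to the $H^1$ norm on $Z$. Set
\begin{align*}
b(\tilde z,z,y)&=\langle N(\tilde z,z),y\rangle\\
&=\int_\O\big[\tilde\B\cdot(\bv\times\curl\B-\u\times\curl\D+\curl\B\times\curl\D)-(\tilde\u\cdot\nabla)\u\cdot\bv\big]\,dx .
\end{align*}
For $\tilde z,z,y\in Z$ the integral converges if $\tilde\B$ is bounded, or if one of $z,y$ lies in $X=V\times W_r$. In these cases $b(\tilde z,z,y)=-b(\tilde z,y,z)$, the convective term being integrated by parts. H\"older's inequality with exponents $6,3,2$ gives
\begin{equation}\label{trilinear}
|b(\tilde z,z,y)|\le C_1\|\tilde z\|_a\|z\|_X\|y\|_a,\qquad C_1=C_1(\O,q).
\end{equation}

If $z$ is a weak solution with bounded magnetic field, then \eqref{Ohm} shows that \eqref{weak} holds for every $y\in Z$. The choice $y=z$ gives \eqref{energy}, with equality.

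Take $\kappa=1/(2C_1)$ and $\epsilon=\eta(\O,q,\kappa)$, and let $z_1\in X$ be the solution from Theorem \ref{existence}. Its magnetic field is bounded. By the last paragraph, it suffices to show that any weak solution $z_2$ satisfying \eqref{energy} equals $z_1$. Put $z=z_2-z_1$. We use \eqref{energy} for $z_2$, test the equation of $z_2$ with $z_1\in V\times W_3$, and test that of $z_1$ with $z\in Z$. The forces cancel, and we obtain
\begin{align*}
\|z\|_a^2&=a(z_2,z_2)-a(z_2,z_1)-a(z_1,z)\\
&\le-b(z_2,z_2,z_1)-b(z_1,z_1,z)=b(z_2,z_1,z)-b(z_1,z_1,z)=b(z,z_1,z).
\end{align*}
Here we used the antisymmetry of $b$ and $b(z_2,z_1,z_1)=0$. By \eqref{trilinear}, $\|z\|_a^2\le C_1\kappa\|z\|_a^2=\frac12\|z\|_a^2$. Hence $z_2=z_1$, and the two pressures differ by a constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle, J.-G. Liu, \emph{Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system}, Kinet. Relat. Models 4 (2011), 901--918.

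\bibitem{Alb} G. S. Alberti, \emph{H\"older regularity for Maxwell's equations under minimal assumptions on the coefficients}, Calc. Var. Partial Differential Equations 57 (2018), Art. 71.

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge, V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem{AS} C. Amrouche, N. Seloula, \emph{$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields}, C. R. Math. Acad. Sci. Paris 349 (2011), 529--534.

\bibitem{AQ} P. Auscher, M. Qafsaoui, \emph{Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients}, Boll. Unione Mat. Ital. Sez. B (8) 5 (2002), 487--509.

\bibitem{CDG} J. Cantarella, D. DeTurck, H. Gluck, \emph{The Biot--Savart operator for application to knot theory, fluid dynamics, and plasma physics}, J. Math. Phys. 42 (2001), 876--905.

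\bibitem{CDL} D. Chae, P. Degond, J.-G. Liu, \emph{Well-posedness for Hall-magnetohydrodynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.

\bibitem{CW} D. Chae, J. Wolf, \emph{On partial regularity for the steady Hall magnetohydrodynamics system}, Comm. Math. Phys. 339 (2015), 1147--1166.

\bibitem{FS} L. C. F. Ferreira, R. P. da Silva, \emph{On product estimates in Besov-Morrey spaces and stationary solutions for the Hall-MHD and Navier-Stokes systems}, arXiv:2606.08877.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Mon} S. Monniaux, \emph{The Hall problem in domains}, arXiv:2606.17585.

\bibitem{Nit} R. Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains}, J. Differential Equations 251 (2011), 860--880; arXiv:0906.5285.

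\bibitem{SS} C. G. Simader, H. Sohr, \emph{A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains}, in: Mathematical Problems Relating to the Navier--Stokes Equation, World Scientific, 1992, 1--35.

\bibitem{TTZ} J. Tan, H. Tsurumi, X. Zhang, \emph{On steady solutions of the Hall-MHD system in Besov spaces}, preprint, 2024.

\bibitem{Tro} G. M. Troianiello, \emph{Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\bibitem{Yin} H.-M. Yin, \emph{Regularity of weak solution to Maxwell's equations and applications to microwave heating}, J. Differential Equations 200 (2004), 137--161.

\bibitem{Zeng} Y. Zeng, \emph{Steady states of Hall-MHD system}, J. Math. Anal. Appl. 451 (2017), 757--793.

\bibitem{ZZ} Y. Zeng, Z. Zhang, \emph{Existence, regularity and uniqueness of weak solutions with bounded magnetic fields to the steady Hall-MHD system}, Calc. Var. Partial Differential Equations 59 (2020), doi:10.1007/s00526-020-01745-1; arXiv:2002.05103.

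\end{thebibliography}

\end{document}
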